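\documentclass[10pt,letterpaper,aps,prl,reprint,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mass}{\mathsf{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Sharp Lower Bound on the Energy Density in Relativistic Quantum Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wall conjectured that the least energy compatible with a given state on a half-line is fixed by the derivative of the entanglement entropy. On null slices this is now a theorem. We show that on spacelike slices there is one further term, a Lorentz scalar $\mu$ which is the same for both sides of the cut. Its gradient supplies a positive remainder in the quantum dominant and null energy conditions. We calculate $\mu$ to second order around the vacuum of an arbitrary theory. Unless the mass operator vanishes identically, the spacelike conjecture is false, even in a conformal theory, and the coefficient of the remainder is the best possible. The results also apply to planar cuts in higher dimensions.
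\end{abstract}

\maketitle

\section{Introduction}

A stable theory has nonnegative total energy, but in a quantum field theory (QFT) the energy density can be negative \cite{EGJ}. Wall \cite{Wall} showed how stability nevertheless constrains the density. Let $M(x)$ be the least energy that can lie to the right of a point $x$, given the state to its left. An ant walking to the right keeps gaining information, so her lower bound on the total energy can only go up. This says that $\langle T^{00}\rangle+M'\ge0$. With $S$ the entanglement entropy of the left side and $\hbar=1$, Wall wrote
\be\label{G}
M=-\frac{S'}{2\pi}+G .
\ee
He argued that $G$ is nonnegative and vanishes to first order around the vacuum, and suggested that it vanishes identically. This led him to conjecture a quantum dominant energy condition (QDEC), whose null component is the quantum null energy condition (QNEC) \cite{QFC,BFKLW,BFKW}.

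On null slices this program has been completed. Ceyhan and Faulkner \cite{CF} proved that $G=0$ there, Hollands and Longo \cite{HL} gave another proof, and Faulkner \cite{F} removed the remaining assumptions on the state. There are also R\'enyi versions of the QNEC \cite{KR,FRenyi}. Hollands, Longo and Morsella \cite{HLM} proved the QDEC for a dense class of states by adding the minima of the two null momenta. But these two minima are approached along different sequences of states, so their sum need not be the minimum of the energy. That leaves open the value of $G$ on a spacelike slice, and with it the energy condition that Wall's argument actually implies.

This letter obtains three results, for any relativistic QFT in 1+1 dimensions.

(i) On a spacelike slice $G=\mu$, where $2\mu$ is the energy that cannot be removed by separate operations on the two sides of the cut. Although it is defined using a Hamiltonian, $\mu$ is the same in every Lorentz frame.

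(ii) The QDEC can be strengthened to
\be\label{main}
\langle T^{00}\rangle-\frac{S''}{2\pi}\ \ge\
\sqrt{\Big(\langle T^{01}\rangle+\frac{\dot S'}{2\pi}\Big)^{2}+(\mu')^{2}} .
\ee
The QDEC is this inequality with $\mu'$ omitted. The QNEC acquires a remainder as well. The precise statement, Eq.~\eqref{finite} below, requires neither a stress tensor nor differentiability.

(iii) To second order around the vacuum, $\mu$ is given by a universal formula, Eq.~\eqref{second}. It shows that $G\not\equiv0$, and that the coefficient of $\mu'$ in \eqref{main} cannot be increased, in every theory whose mass operator is not zero. This includes every conformal theory with both left and right movers.

The idea is that the unknown side of the cut behaves like a body with a 2-momentum of its own, which can be boosted while the known side is held fixed. A boost can make either null momentum of a body as small as one likes, but it cannot remove the rest mass. The least possible rest mass is $\mu$. In this respect it resembles Bartnik's quasilocal mass \cite{Bartnik}.

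\section{Classical $d=1$ Case}

The classical theory shows what to expect. Take a scalar field with a potential $V\ge0$ that vanishes only at $\phi=0$, so that
\be
T^{00}=\tfrac12\phi'^2+\tfrac12(\dot\phi^2+2V),\qquad T^{01}=-\dot\phi\,\phi' .
\ee
Put $W(\phi)=\big|\int_0^\phi\sqrt{2V}\,d\phi\big|$. The inequality of arithmetic and geometric means gives Bogomolny's bound \cite{Bog} in the form
\be\label{classical}
T^{00}\ge\sqrt{(T^{01})^2+(\partial_xW)^2}.
\ee
Hence it costs at least $W(\phi(x))$ to bring the field back to the vacuum on the right of $x$. A static profile with $\phi'^2=2V$ achieves this, so $M=W$. The cost is a Lorentz scalar, and it is the same on the left as on the right. We will prove that both features survive in QFT, with no reference to a field or a potential.

\section{Quantum Field Theory}

Label a point by $z=(t,x)$ and put $x^\pm=x\pm t$. We assume a separable Hilbert space $\cH$ with strongly continuous translations
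\be
U(z)=e^{i(Ht-P^1x)},\qquad P_\pm=\tfrac12(H\mp P^1)\ge0,
\ee
and an invariant unit vector $\Omega$. The wedge to the left of the origin has a von Neumann algebra $\cL$, for which $\Omega$ is cyclic and separating. Its translates $\cL_z=U(z)\cL U(z)^\dagger$ increase with both $x^+$ and $x^-$. The right algebra $\cR_z$ is defined as the commutant of $\cL_z$. These are our only assumptions about the theory.

Let $\Delta$ and $J$ be the modular operator and conjugation of $(\cL,\Omega)$. By Borchers' theorem \cite{Borchers},
\be\label{borchers}
\Delta^{is}P_\pm\Delta^{-is}=e^{\pm2\pi s}P_\pm,\qquad JP_\pm J=P_\pm .
\ee
For a positive operator $P$ we write $P[\Psi]=\|P^{1/2}\Psi\|^2$, allowing the value $+\infty$. The Hamiltonian of a boosted frame is $H_\eta=e^\eta P_++e^{-\eta}P_-$. Given a density matrix $\rho$, the ant's problem is to find
\be\label{Edef}
E_\eta(z)=\inf\big\{\mathrm{tr}(\sigma H_\eta)\ :\ \sigma=\rho\text{ on }\cL_z\big\}.
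\ee
Wall's $M$ is $E_0$ minus the energy $\int_{-\infty}^x\langle T^{00}\rangle$ that she has already passed.

To handle mixed states we add to each side an infinite-dimensional ancilla carrying no energy (cf.~\cite{F}). We include its operators in $\cL_z$ or $\cR_z$ respectively, and tensor $\Omega$ with an ancilla vector $\sum_nt_n|n\rangle|n\rangle$ having all $t_n>0$. The assumptions above still hold. We represent $\rho$ by a vector $\Psi$ in which the left ancilla is in the state $|0\rangle$ and the right ancilla purifies $\rho$. Then \eqref{Edef} is the infimum of $H_\eta[\Phi]$ over \emph{vectors} $\Phi$ that agree with $\Psi$ on $\cL_z$, i.e.\ give the same expectation values there.

When only one cut is involved we put it at the origin. We will use three standard facts \cite{Araki,Haagerup,Connes,Stratila}.

(a) Two unit vectors agree on $\cL$ if and only if one is obtained from the other by a contraction in $\cR$, and likewise with $\cL$ and $\cR$ exchanged.

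(b) The natural cone of $(\cL,\Omega)$ contains exactly one vector $\Psi_L$ agreeing with $\Psi$ on $\cL$, and exactly one vector $\Psi_R$ agreeing with $\Psi$ on $\cR$. These are the canonical purifications. The cone is fixed pointwise by $J$, and is mapped into itself by $\Delta^{is}$ and by $vJvJ$ for $v\in\cR$.

(c) For any normal state $\varphi$ on $\cL$, faithful or not, the Connes cocycle $w_s\in\cL$ is a partial isometry satisfying $\varphi(w_s\Delta^{is}X\Delta^{-is}w_s^\dagger)=\varphi(X)$ for all $X\in\cL$.

Define the left and right momenta of $\Psi$ by
\be\label{pdef}
p_\pm=\tfrac12P_\pm[\Psi_L],\qquad \bar p_\pm=\tfrac12P_\pm[\Psi_R].
\ee
We write $p_\eta=e^\eta p_++e^{-\eta}p_-$, $p^0=p_++p_-$ and $p^1=p_--p_+$. For a vector representing $\rho$, $\Psi_L$ is the canonical purification in the original Hilbert space times $|0\rangle|0\rangle$, so the ancillas do not affect $p$.

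Let $D(z)$ be the relative entropy of $\rho$ with respect to the vacuum on the original algebra $\cL_z$. The null form of Wall's conjecture is the following theorem (\cite{F}, Theorem 1 and Sec.~2.3, extending \cite{CF}). On any open null segment where $D$ is finite, $D$ is continuously differentiable, and
\be\label{ant}
\partial_\pm D=2\pi p_\pm .
\ee
When there is a conserved stress tensor with smooth, decaying expectation value, the vacuum-subtracted entropy $S$ is defined by $D=2\pi\int_{-\infty}^x(x-y)\langle T^{00}(t,y)\rangle dy-S$. Then \eqref{ant} reads
\be\label{dict}
p^0=\int_{-\infty}^x\!\langle T^{00}\rangle-\frac{S'}{2\pi},\quad
p^1=\int_{-\infty}^x\!\langle T^{01}\rangle+\frac{\dot S}{2\pi}.
\ee
Thus $G=E_0-p^0$. We use \eqref{ant} and \eqref{dict} only to express our results in terms of entropy.

\section{The Minimum Energy}

We first show that operations on opposite sides of the cut change the energy additively. Let $\Psi$ be a unit vector, and let $u\in\cL$ and $v\in\cR$ be contractions with $\|uv\Psi\|=1$. This forces $u^\dagger u\Psi=v^\dagger v\Psi=\Psi$. We claim that for $P=P_+$ or $P_-$,
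\be\label{exchange}
P[u\Psi]+P[v\Psi]=P[\Psi]+P[uv\Psi]\quad\text{in }[0,\infty].
\ee
Faulkner \cite{F} proved this identity assuming that all four terms are finite. We need to know that finiteness of either side implies finiteness of the other, since otherwise gluing two states at the cut might cost infinite energy.

For $a>0$ let $U_a=e^{\pm iaP}$, with the sign chosen so that $U_a^\dagger\cR U_a\subset\cR$. Then $X=U_a^\dagger v^\dagger U_av$ lies in $\cR$, so it has the same expectation value in $\Phi=\Psi$ as in $\Phi=u\Psi$. Put $F=U_a-1$. In both cases $v^\dagger v\Phi=\Phi$, and therefore
\begin{align}
\langle\Phi,X\Phi\rangle={}&1+\langle v\Phi,Fv\Phi\rangle+\langle F\Phi,\Phi\rangle\nonumber\\
&+\langle vF\Phi,Fv\Phi\rangle .\label{expand}
\end{align}
The last term is at most $\frac12(\|F\Phi\|^2+\|Fv\Phi\|^2)$ in modulus, and $F^\dagger F=2(1-\cos aP)$. Let $\nu_1$ be the sum of the spectral measures of $P$ in $u\Psi$ and $v\Psi$, and let $\nu_2$ be the corresponding sum for $\Psi$ and $uv\Psi$. Equating the imaginary parts of \eqref{expand} for the two choices of $\Phi$ gives
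\be\label{sincos}
\Big|\int\sin aq\;d(\nu_1-\nu_2)\Big|\le\int(1-\cos aq)\,d(\nu_1+\nu_2).
\ee
Now integrate over $a$, using, for $\lambda>0$,
\be
\int_0^\infty\!\frac{e^{-a/\lambda}}{a^{3/2}}(1-e^{-iaq})\,da
=2\sqrt{\frac\pi\lambda}\big(\sqrt{1+i\lambda q}-1\big).
\ee
With $\sqrt{1+i\lambda q}=\alpha+i\beta$, the result is
\be
\int[\beta-(\alpha-1)]\,d\nu_1\le\int[\beta+(\alpha-1)]\,d\nu_2 .
\ee
Since $q\ge0$, $\alpha^2=1+\beta^2$ and $2\alpha\beta=\lambda q$, we have $0\le\alpha-1\le\beta\le\lambda q/2$. After division by $\lambda/2$, both integrands lie between $0$ and $2q$, and both tend to $q$ as $\lambda\to0$. If $\int q\,d\nu_2$ is finite, Fatou's lemma on the left and dominated convergence on the right give $\int q\,d\nu_1\le\int q\,d\nu_2$. If it is infinite, this inequality is trivial. As \eqref{sincos} is symmetric in $\nu_1$ and $\nu_2$, Eq.~\eqref{exchange} follows.

Next, as in \cite{F}, we apply this to the canonical purification. By (a), $\Psi=v\Psi_L$ for a contraction $v\in\cR$. Put $u=JvJ$, so that $u\Psi_L=J\Psi$ and hence $u^\dagger u\Psi_L=\Psi_L$. The unit vector $uv\Psi_L=u\Psi$ lies in the natural cone and agrees with $\Psi$ on $\cR$, so it equals $\Psi_R$. Since $P[J\Psi]=P[\Psi]$, Eq.~\eqref{exchange} for $\Psi_L$ becomes
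\be\label{split}
P_\pm[\Psi]=p_\pm+\bar p_\pm .
\ee
This now holds for \emph{every} unit vector. In particular, a vector has finite energy as soon as each of its two sides does.

Let $\cC$ be the set of all unit vectors of the form $uv\Psi$, with $u\in\cL$ and $v\in\cR$ contractions. Such sets are equivalence classes, because products of contractions are contractions and $u^\dagger v^\dagger$ undoes $uv$. We define
\be\label{mudef}
\mu=\tfrac12\inf_{\Phi\in\cC}H[\Phi].
\ee
By (a), $\cC$ is determined by the state on either side alone (with its ancilla). So $\mu$ is a function of the left state, invariant under every unitary in $\cL$. In particular it is semilocal in the sense of \cite{Wall}.

Let $\cZ\subset[0,\infty]^2$ be the set of left momenta of the vectors in $\cC$. It has three properties.

First, \emph{$\cZ$ is also the set of right momenta}. We saw above that $\Phi$ and $J\Phi$ are both equivalent to $\Phi_L$, so $J$ preserves $\cC$. Since $(J\Phi)_L=\Phi_R$, it exchanges $p$ and $\bar p$.

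Second, \emph{$\cZ$ is boost invariant}. Here we use the cocycle flow of \cite{CF}. Let $w_s$ be the cocycle for the left state of $\Phi\in\cC$. By (c), the vector
\be
\Delta^{-is}w_s^\dagger\Phi=(\Delta^{-is}w_s^\dagger\Delta^{is})\,\Delta^{-is}\Phi
\ee
agrees with $\Phi$ on $\cL$. It is also obtained from $\Delta^{-is}\Phi$ by a contraction in $\cL$. Hence $\Delta^{-is}\Phi\in\cC$. Its canonical purification is $\Delta^{-is}\Phi_L$, whose momenta are boosted according to \eqref{borchers}.

Third, \emph{the two sides can be chosen independently}. If $\Phi_1$ and $\Phi_2=uv\Phi_1$ are in $\cC$, then $v\Phi_1$ agrees with $\Phi_1$ on the left and with $\Phi_2$ on the right.

By \eqref{split} and the first and third properties, the total momenta occurring in $\cC$ form the set $\cZ+\cZ$. Hence $\mu=\inf_{q\in\cZ}q^0$. By the second property, $\mu=\inf_{q\in\cZ}q_\eta$ for every $\eta$. The vectors that agree with $\Psi$ on the left all belong to $\cC$, and their total momenta form the set $p+\cZ$. The same reasoning applies to $\bar E_\eta$, the infimum of $H_\eta$ over vectors that agree with $\Psi$ on the right. We conclude that for every state and every frame,
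\be\label{exact}
E_\eta=p_\eta+\mu,\qquad \bar E_\eta=\bar p_\eta+\mu ,
\ee
with the same $\mu$ throughout. Thus $G=\mu$, which is result (i).

Since $p$ itself belongs to $\cZ$, we have $\mu\le p_\eta$ for all $\eta$. When $p$ is finite this gives
\be\label{upper}
0\le\mu\le2\sqrt{p_+p_-}\le p^0 .
\ee
So the true minimum $E_0$ lies between the conjectured value $p^0$ and twice that value.

\section{The Energy Condition}

Take two points with $x_1^\pm\le x_2^\pm$, and let $\delta$ denote the change in a quantity from $z_1$ to $z_2$. Assume only that $p^0(z_2)$ is finite. This holds for every state of finite energy, by \eqref{split}. By \eqref{ant}, it also holds whenever $z_2$ lies inside a left wedge with finite relative entropy.

Replace $\Psi$ by its canonical purification at $z_2$. This changes neither $p$ nor $\mu$ at the two points, and makes the total energy finite. Then \eqref{split} gives $\delta\bar p=-\delta p$.

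We now use two ants, walking in opposite directions. Since $\cL_{z_1}\subset\cL_{z_2}$, the first finds $\delta E_\eta\ge0$. Since $\cR_{z_1}\supset\cR_{z_2}$, the second finds $\delta\bar E_\eta\le0$. By \eqref{exact}, these inequalities together say that
\be
e^\eta\,\delta p_++e^{-\eta}\,\delta p_-\ge|\delta\mu|\qquad\text{for all }\eta .
\ee
Optimizing over the frame, we obtain the energy condition
\be\label{finite}
\delta p_\pm\ge0,\qquad 4\,\delta p_+\,\delta p_-\ge(\delta\mu)^2 .
\ee
The QDEC is the statement $\delta p_\pm\ge0$, that $\delta p$ lies in the future lightcone. Eq.~\eqref{finite} says in addition that its invariant mass is at least $|\delta\mu|$.

It follows that $p$ and $\mu$ have bounded variation along spacelike and null segments, so their derivatives exist almost everywhere. On a slice of constant $t$ we get $\partial_xp^0\ge[(\partial_xp^1)^2+(\mu')^2]^{1/2}$, which by \eqref{dict} is Eq.~\eqref{main}. Along a null line we get
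\be\label{qnec}
(\partial_+^2D)\,(\partial_+\partial_-D)\ge\pi^2(\partial_+\mu)^2 ,
\ee
with both factors on the left nonnegative. Thus the QNEC, $\partial_+^2D\ge0$, is strict wherever these derivatives exist and $\partial_+\mu\ne0$. This completes result (ii).

There are two simple classes of states that saturate these bounds.

\emph{Coherent states.} Consider a free scalar of mass $m>0$. Because $\langle a^\dagger a\rangle\ge|\langle a\rangle|^2$ for each mode, the energy of a state is at least the classical energy of its mean field. So in a state of finite energy $\langle\phi(x)\rangle$ is continuous, and $H[\Phi]\ge m\langle\phi(0)\rangle^2$ by \eqref{classical}. If $\Psi$ and $uv\Psi$ have finite energy, then so does $v\Psi$, by \eqref{exchange}. It agrees with $\Psi$ on the left and with $uv\Psi$ on the right, so by continuity all three have the same $\langle\phi(0)\rangle$. Hence
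\be\label{free}
\mu\ge\tfrac12m\langle\phi(0)\rangle^2
\ee
in every state of finite energy.

For a coherent state this is an equality. Subtract $\phi(0)e^{-m|x|}$ from the classical field. The remaining Cauchy data split into two finite-energy pieces, one on each half-line. Weyl operators in $\cL$ and $\cR$ remove these pieces, leaving the energy $m\phi(0)^2$. For a smooth wave packet $D$ is $2\pi$ times the classical boost energy \cite{CLR}, so $\partial_+p_+=(\partial_+\phi)^2$ and $\partial_+p_-=m^2\phi^2/4$. Every such state therefore saturates \eqref{qnec} at every point.

\emph{Ground states with a source.} In any theory, let $A\in\cL$ be self-adjoint and suppose $H-A$ has a ground state $\Psi$. (It does if the vacuum is unique and the gap exceeds $2\|A\|$.) For a cut at $t=0$ and $x\ge0$, every competitor in \eqref{Edef} has the same $\langle A\rangle$ as $\Psi$, and so cannot have lower energy. Thus $p^0+\mu=H[\Psi]$ is constant, and \eqref{finite} is saturated along the whole half-line.

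\section{Perturbations of the Vacuum}

We now calculate $\mu$ in a general theory for the normalized states $\Psi_\epsilon\propto\Omega+\epsilon\xi$, where $\xi$ is any vector of finite energy. In this section $\cH$, $\cL$, $\cR$, $\Delta$ and $J$ refer to the original theory. The ancillas enter only through the competitors in \eqref{Edef}.

Split $(\ker H)^\perp$ into a massive subspace, on which neither $P_+$ nor $P_-$ has a kernel, and two chiral subspaces, on which one of them vanishes. On the first, define the rapidity by $P_\pm=\frac12\mass\,e^{\pm\theta}$, where $\mass=2\sqrt{P_+P_-}$ is the mass operator. On the others put $P_+=e^\theta$ or $P_-=e^{-\theta}$. By \eqref{borchers} and the Stone--von Neumann theorem, each subspace has the form $L^2(d\theta)\otimes\cK$, with
\be\label{rap}
(\Delta^{is}\xi)(\theta)=\xi(\theta+2\pi s),\qquad (J\xi)(\theta)=\overline{\xi(\theta)} .
\ee
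Here the bar is a conjugation on $\cK$, which defines real and imaginary parts, and $\mass$ acts as a real operator on $\cK$. We will prove that
\be\label{second}
\mu=\frac{\epsilon^2}{2\pi}\,\Big\|\re\int_{-\infty}^\infty\mass^{1/2}\,\xi(\theta)\,d\theta\,\Big\|_{\cK}^2+o(\epsilon^2).
\ee
Only the massive component of $\xi$ contributes. The integral converges absolutely because $H=\mass\cosh\theta$ and $\xi$ has finite energy. As a check, for a one-particle vector of the free field the leading term is $\frac12m\langle\phi(0)\rangle^2$.

The proof reduces the problem to an orthogonal projection. (For the null problem in a one-particle setting, see \cite{HLM2}.) Let $K_L$ and $K_R$ be the closures of the sets of vectors $B\Omega$, with $B$ self-adjoint in $\cL$ or $\cR$. They are the fixed-point sets of $J\Delta^{1/2}$ and $J\Delta^{-1/2}$ respectively, and $k\in K_L$ if and only if $\im\langle k,k'\rangle=0$ for all $k'\in K_R$ \cite{RvD}. Regard $(\ker H)^\perp$ as a real Hilbert space with inner product $\re\langle\cdot,\cdot\rangle$. Let $Y_L$ and $Y_R$ be the closures of the sets of vectors $iH^{1/2}k$, with $k$ of finite energy in $K_L$ or $K_R$. With $\zeta=H^{1/2}\xi$, we first show that
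\be\label{linear}
E_0=\epsilon^2\dist(\zeta,Y_R)^2+o(\epsilon^2).
\ee

We will use smeared operators. For $B$ bounded and self-adjoint and $f$ a real smooth function of compact support, put $U_f=\int f(z)U(z)\,d^2z$ and $B_f=\int f(z)U(z)BU(z)^\dagger d^2z$. Then $B_f\Omega=U_fB\Omega$, the operator $H^{1/2}U_f$ is bounded, and
\be\label{comm}
i[H,B_f]=-B_{\dot f},\qquad i[P^1,B_f]=B_{f'} .
\ee
So $B_f$ is bounded on the domain of $H$ with its graph norm, and by interpolation on that of $H^{1/2}$. Letting $f$ approach a delta function shows that the vectors $iH^{1/2}B_f\Omega$, with $B\in\cR$ and $f$ supported in the right wedge, are dense in $Y_R$. The same holds on the left.

\emph{Upper bound.} For such $B$ and $f$, the vector $e^{i\epsilon B_f}\Psi_\epsilon$ agrees with $\Psi_\epsilon$ on $\cL$. Its energy is $\epsilon^2\|\zeta+iH^{1/2}B_f\Omega\|^2+O(\epsilon^3)$. This proves ``$\le$'' in \eqref{linear}.

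\emph{Lower bound.} Choose $\Phi_\epsilon$ agreeing with $\Psi_\epsilon$ on $\cL$, with $H[\Phi_\epsilon]\le E_0+\epsilon^3=O(\epsilon^2)$. Then $(U(z)-1)\Phi_\epsilon\to0$ for each $z$. Any $X\in\cL_z$ can be translated into $\cL$, so its expectation value in $\Phi_\epsilon$ tends to its vacuum value. Let $C=B_f$, with $B\in\cL$ and $f$ supported anywhere. We have
\be
H[C\Phi_\epsilon]=\langle\Phi_\epsilon,C[H,C]\Phi_\epsilon\rangle
+\langle H^{\frac12}C^2\Phi_\epsilon,H^{\frac12}\Phi_\epsilon\rangle .
\ee
The last term is $O(\epsilon)$, and $C[H,C]$ lies in some $\cL_z$. Therefore
\be\label{limit}
H[C\Phi_\epsilon]\to H[C\Omega].
\ee

Now let $A=B_{j'}\in\cL$, where $B\in\cL$ and $j$ is a test function supported in the left wedge. Put $y=H^{-1/2}A\Omega$, which exists because $A\Omega=iP^1B_j\Omega$ and $|P^1|\le H$. The vacuum expectation value of $A$ vanishes, so
\be\label{Aexp}
\langle\Phi_\epsilon,A\Phi_\epsilon\rangle=\langle\Psi_\epsilon,A\Psi_\epsilon\rangle=2\epsilon\re\langle\zeta,y\rangle+O(\epsilon^2).
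\ee
Let $j_\tau$ be the average of $j$ over time translations in $[0,\tau]$. Then $j'-j_\tau'$ has zero time integral, so it equals $\dot h$ for a test function $h$. By \eqref{comm}, $A=-i[H,B_h]+i[P^1,B_{j_\tau}]$. The Cauchy--Schwarz inequality then bounds the modulus of \eqref{Aexp} by
\be
2H[\Phi_\epsilon]^{1/2}\big(H[B_h\Phi_\epsilon]^{1/2}+H[B_{j_\tau}\Phi_\epsilon]^{1/2}\big).
\ee
Divide by $2\epsilon$, let $\epsilon\to0^+$ using \eqref{limit}, and then let $\tau\to\infty$. The mean ergodic theorem gives $H[B_{j_\tau}\Omega]\to0$. Since $-iHB_h\Omega=A\Omega-iP^1B_{j_\tau}\Omega$, it follows that $H[B_h\Omega]\to\|y\|^2$. Thus
\be\label{dual}
\re\langle\zeta,y\rangle\le\|y\|\,\liminf_{\epsilon\to0^+}\sqrt{E_0}/\epsilon .
\ee

It remains to extend \eqref{dual} to every $y$ orthogonal to $Y_R$. Take $f$ supported in the left wedge. Then $U_f^\dagger$ maps $K_R$ to finite-energy vectors of $K_R$, so $\im\langle H^{1/2}U_fy,k'\rangle=0$ for all $k'\in K_R$. Hence $H^{1/2}U_fy$ lies in $K_L$, and is a limit of vectors $B_n\Omega$ with $B_n\in\cL$ self-adjoint. Let $g$ be $f$ minus its average over leftward translations by distances up to $\Lambda$. Then $g=j'$ for a test function $j$ supported in the left wedge, and $H^{-1/2}U_g$ is bounded. So \eqref{dual} holds for $H^{-1/2}U_gB_n\Omega$, and for its limit $U_gU_fy$. By the rapidity representation, $P^1$ has no kernel in $(\ker H)^\perp$, so this vector tends to $U_f^2y$ as $\Lambda\to\infty$. That in turn tends to $y$ as $f$ approaches a delta function. Maximizing \eqref{dual} over unit vectors $y\perp Y_R$ proves \eqref{linear}.

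\emph{The projection.} The mirror image of \eqref{linear} holds for $\bar E_0$ and $Y_L$. Moreover $Y_L\perp Y_R$: for a smeared vector $k\in K_L$, Eq.~\eqref{comm} gives $iHk\in K_L$, so $\re\langle Hk,k'\rangle=0$ for $k'\in K_R$. Now \eqref{split} and \eqref{exact} give $2\mu=E_0+\bar E_0-H[\Psi_\epsilon]$, and therefore
\be\label{proj}
2\mu=\epsilon^2\|\Pi\zeta\|^2+o(\epsilon^2),
\ee
where $\Pi$ projects onto $N=(Y_L\oplus Y_R)^\perp$. We claim that $N$ consists exactly of the vectors in the massive subspace of the form
\be\label{N}
y(\theta)=c/\sqrt{\cosh\theta},\qquad c\in\cK\text{ real}.
\ee

To see that these lie in $N$, let $k$ be a finite-energy vector in $K_L$ or $K_R$. The Fourier transform $\kappa(\omega)$ of the integrable function $\mass^{1/2}k(\theta)$ is continuous. By \eqref{rap}, the fixed-point condition says that $\kappa(\omega)=e^{\mp\pi\omega}\,\overline{\kappa(-\omega)}$. So $\kappa(0)$ is real, and $\im\langle y,H^{1/2}k\rangle=\im\langle c,\kappa(0)\rangle=0$.

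Conversely, let $y\in N$. In any of the three subspaces take $\gamma_w(\theta)=e^{-(\theta-w)^2}b$, with $w$ complex and $b\in\cK$ in the domain of $\mass^{1/2}$. The vectors
\be\label{gauss}
\gamma_w+J\Delta^{1/2}\gamma_w\in K_L,\quad \Delta\gamma_w+J\Delta^{1/2}\gamma_w\in K_R
\ee
have finite energy, and their difference is $\gamma_w-\gamma_{w+2\pi i}$. Using both $b$ and $ib$, we find that the entire function $I(w)=\langle y,H^{1/2}\gamma_w\rangle$ has period $2\pi i$. In a period strip it is $O(e^{|\re w|/2})$, so its Laurent series in $e^w$ has only a constant term. Gaussian convolution is injective on functions of this growth, and so the function being convolved in $I$ is itself constant. In a chiral subspace this means that $e^{\pm\theta/2}y(\theta)$ is constant, and square integrability forces $y=0$ there. In the massive subspace it means that $\sqrt{\cosh\theta}\,y(\theta)$ is a constant $c$. Testing against the first vector in \eqref{gauss} with $b$ real gives $\im\langle c,\mass^{1/2}b\rangle=0$, so $c$ is real. This proves \eqref{N}.

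For the vector \eqref{N} we have $\|y\|^2=\pi\|c\|^2$ and $\langle y,\zeta\rangle=\langle c,\int\mass^{1/2}\xi\,d\theta\rangle$. Hence \eqref{proj} is Eq.~\eqref{second}.

\emph{Sharpness.} Suppose that $\mass\neq0$. Take $\xi(\theta)=b/\cosh\theta$ in the massive subspace, with $b\ne0$ real and in the domain of $\mass^{1/2}$. Moving the cut to $(0,x)$ amounts to replacing $\xi$ by $e^{iP^1x}\xi$. To order $\epsilon^2$, Eq.~\eqref{second} then gives
\begin{align}
H[\Psi_\epsilon]&=\pi\epsilon^2\|\mass^{1/2}b\|^2,\\
\mu(x)&=\tfrac12\pi\epsilon^2\|\mass^{1/2}e^{-\mass|x|}b\|^2 .
\end{align}
At the origin $\mu$ is half the total energy. But $\mu\le p^0$, $\mu\le\bar p^0$ and $p^0+\bar p^0=H[\Psi_\epsilon]$. So $\mu=p^0$ to this order, and the minimum energy $E_0$ is \emph{twice} the conjectured value, the largest discrepancy that \eqref{upper} allows.

For large $L$, the changes $|\delta\mu|$ over $[-L,0]$ and $[0,L]$ add up to nearly the total energy. The changes $\delta p^0$ add up to at most the total energy, and $\delta p^0\ge2\sqrt{\delta p_+\delta p_-}$. Hence \eqref{finite} becomes false if $\delta\mu$ is multiplied by any constant greater than $1$.

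Neither conclusion relies on states of infinite relative entropy. The coefficient of $\epsilon^2$ in \eqref{proj} is continuous in $H^{1/2}\xi$. Since $\Omega$ is cyclic, we may approximate $\xi$ in this sense by $X\Omega$, where $X$ is a complex combination of smeared operators in $\cR_z$ and $z$ lies to the right of all the cuts. On $\cL_z$ the resulting state is bounded by a multiple of the vacuum, so $D$ is finite and \eqref{ant} applies. This completes result (iii).

Note that \eqref{second} changes when $\xi$ is replaced by $i\xi$. An expectation value that vanishes through first order in $\epsilon$ would not. So $\mu$ cannot be absorbed into an improvement term for the stress tensor.

\section{Higher Dimensions}

Our assumptions involve only a wedge and the translations normal to its edge. All the general results therefore hold for planar cuts in $d>1$ spatial dimensions, with $p$ and $\mu$ referring to the whole cut. The operator $\mass^2=H^2-(P^1)^2$ now includes the squared transverse momentum, so even a single massless particle contributes to \eqref{second}. For coherent states of the free massive scalar, the argument for \eqref{free} applies to each transverse momentum and gives
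\be
\mu=\tfrac12\int_{\rm cut}\phi\,\sqrt{m^2-\nabla_\perp^2}\;\phi .
\ee
This is nonlocal along the cut, a possibility anticipated in \cite{Wall}.

Two questions remain. We have not treated curved cuts, or deformations supported on part of a cut, so for $d>1$ our energy condition is integrated over the transverse directions. And although \eqref{exact} and \eqref{finite} are nonperturbative, we have evaluated $\mu$ only for the states described above. In general \eqref{mudef} is a variational formula, and it would be useful to have a closed expression for it.

\begin{thebibliography}{99}

\bibitem{EGJ} H.~Epstein, V.~Glaser and A.~Jaffe, Nuovo Cimento \textbf{36}, 1016 (1965).

\bibitem{Wall} A.~C.~Wall, ``A lower bound on the energy density in classical and quantum field theories,'' Phys. Rev. Lett. \textbf{118}, 151601 (2017), arXiv:1701.03196.

\bibitem{QFC} R.~Bousso, Z.~Fisher, S.~Leichenauer and A.~C.~Wall, Phys. Rev. D \textbf{93}, 064044 (2016).

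\bibitem{BFKLW} R.~Bousso, Z.~Fisher, J.~Koeller, S.~Leichenauer and A.~C.~Wall, Phys. Rev. D \textbf{93}, 024017 (2016), arXiv:1509.02542.

\bibitem{BFKW} S.~Balakrishnan, T.~Faulkner, Z.~U.~Khandker and H.~Wang, JHEP \textbf{09} (2019) 020, arXiv:1706.09432.

\bibitem{CF} F.~Ceyhan and T.~Faulkner, ``Recovering the QNEC from the ANEC,'' Commun. Math. Phys. \textbf{377}, 999 (2020), arXiv:1812.04683.

\bibitem{HL} S.~Hollands and R.~Longo, ``A new proof of the QNEC,'' arXiv:2503.04651.

\bibitem{F} T.~Faulkner, ``Proof of the QNEC, without assumptions and under a weight,'' arXiv:2611.11920.

\bibitem{KR} T.~Kibe and P.~Roy, ``A general proof of integer R\'enyi QNEC,'' arXiv:2605.15272.

\bibitem{FRenyi} T.~Faulkner, ``Proof of the R\'enyi QNEC,'' arXiv:2611.11760.

\bibitem{HLM} S.~Hollands, R.~Longo and G.~Morsella, ``A quantum dominant energy condition,'' arXiv:2608.01814.

\bibitem{Bartnik} R.~Bartnik, Phys. Rev. Lett. \textbf{62}, 2346 (1989).

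\bibitem{Bog} E.~B.~Bogomolny, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).

\bibitem{Borchers} H.-J.~Borchers, Commun. Math. Phys. \textbf{143}, 315 (1992).

\bibitem{Araki} H.~Araki, Pacific J. Math. \textbf{50}, 309 (1974).

\bibitem{Haagerup} U.~Haagerup, Math. Scand. \textbf{37}, 271 (1975).

\bibitem{Connes} A.~Connes, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{6}, 133 (1973).

\bibitem{Stratila} \c{S}.~Str\u{a}til\u{a}, \emph{Modular Theory in Operator Algebras} (Abacus Press, 1981), Sec.~3.

\bibitem{CLR} F.~Ciolli, R.~Longo and G.~Ruzzi, ``The information in a wave,'' Commun. Math. Phys. \textbf{379}, 979 (2020).

\bibitem{HLM2} S.~Hollands, R.~Longo and G.~Morsella, ``Bekenstein's bound for wave packets,'' arXiv:2602.03606.

\bibitem{RvD} M.~A.~Rieffel and A.~van~Daele, Pacific J. Math. \textbf{69}, 187 (1977).

\end{thebibliography}

\end{document}
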